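\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\unskip\hfill$\bullet$}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stable maxima and generic instability]{Stable maxima and generic
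instability for nonholonomic systems on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonholonomic Mechanics, Lie algebroids, Lyapunov stability,
Lagrange-Dirichlet theorem, reversible systems}
\subjclass[2020]{70F25, 37J60, 70H14, 34D20, 37C20}

\begin{abstract}
This paper studies the Lyapunov stability of the equilibria of nonholonomic
mechanical systems on Lie algebroids. We show that the two classical guides to
stability, the shape of the potential and the linearized equations, fail in
opposite directions. We construct a polynomial system on an Atiyah algebroid,
with bracket generating constraints, for which a strict maximum of the
potential is stable, and we disprove a conjecture from 1989 on the
nonholonomic converse of the Lagrange-Dirichlet theorem. We then fix an
arbitrary smooth mechanical Lagrangian on a transitive Lie algebroid, for
instance a tangent bundle. For a generic constraint subbundle of rank $r\geq2$
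over a base of dimension at least $r+4$, we prove that every equilibrium with
oscillatory linearization which satisfies an explicit nondegeneracy condition
is unstable. Away from the critical points of the potential, the stable
equilibria are then nowhere dense among all equilibria. This is a nonholonomic
counterpart of Arnold's conjecture on the generic instability of elliptic
equilibria.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie algebroids provide a single language for mechanical systems and for their
reductions by symmetry~\cite{We}. Cort\'es, de Le\'on, Marrero and
Mart\'{\i}nez~\cite{CLMM}, continuing~\cite{CoMa}, developed nonholonomic
Mechanics in this language. The equations which they obtain closely resemble
those of an unconstrained system. They conserve the energy and are generated
by a bracket which lacks only the Jacobi identity. It is natural to ask which
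of the qualitative theorems of Mechanics survive this loss.

Among the oldest of these theorems are those on the stability of equilibria.
By the theorem of Lagrange and Dirichlet, a strict local minimum of the
potential $V$ is stable, and this remains true under linear nonholonomic
constraints. The converse problem was raised by Lyapunov~\cite{Ly}. In the
absence of constraints, Hagedorn~\cite{Ha} proved that a strict local maximum
is unstable. After a long series of works (see~\cite{BuPa,Pa} and references
therein), Yuan~\cite{Yu} has recently shown that a critical point of an
analytic potential which is not a local minimum is unstable for Newton's
equations.

The nonholonomic problem goes back to Whittaker~\cite{Wh} and
Bottema~\cite{Bo}, see also~\cite{DM,NF}. Here the equilibria typically fill a
submanifold, and most of them are not critical points of $V$. Two questions
arise. The first is whether a critical point must be unstable when $V$
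decreases in directions allowed by the constraints. Kozlov~\cite{Ko} proved
that this is so if the first nonzero Taylor form of $V$ takes negative values
on the constraint subspace. Vinner~\cite{Vi} extended this result, and
conjectured that it suffices that the restriction of $V$ itself to this
subspace have no minimum. The second question concerns the noncritical
equilibria. Open sets of them are elliptic, that is, their linearized motions
are superpositions of harmonic oscillations, and one would like to know
whether they are really stable. The energy does not decide this, and
reversible KAM theory~\cite{Se} in general controls only part of the nearby
motions.

In this paper we answer both questions in the negative. We consider a particle
subject to the constraints $\dot y=x\dot u$, $\dot z=x^3\dot u$, where $u$ is
the angle of a wheel. We exhibit a polynomial $V(x,y,z)$ whose strict global
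maximum is a Lyapunov stable equilibrium of the system reduced by the rotations
of the wheel. Thus Hagedorn's theorem does not extend to nonholonomic systems
on Lie algebroids. We also give a counterexample to Vinner's conjecture on the
tangent bundle of $\R^3$. In the opposite direction, we prove that for any
smooth mechanical Lagrangian and a generic choice of at least four constraints,
leaving at least two degrees of freedom, all the nondegenerate noncritical
elliptic equilibria are unstable. Arbitrarily small oscillations can creep a
fixed distance along the manifold of equilibria. Table~\ref{tab} compares these
results with the unconstrained case.

\begin{table}[htb]
\small\centering
\begin{tabular}{|p{.34\linewidth}|p{.22\linewidth}|p{.31\linewidth}|}
\hline
Equilibrium & No constraints & Nonholonomic constraints\\
\hline\hline
Strict minimum of $V$ & stable & stable\\
\hline
Strict maximum of $V$ & unstable \cite{Ha} &
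may be stable for a reduced system (Theorem~\ref{thm:max})\\
\hline
Critical point of an analytic $V$ which decreases along an admissible
analytic arc & unstable \cite{Yu} (Euclidean metric) &
may be stable (Theorem~\ref{thm:particle})\\
\hline
Elliptic & stable & generically unstable if not critical
(Theorem~\ref{thm:generic})\\
\hline
\end{tabular}
\medskip
\caption{Stability of equilibria of mechanical systems.}\label{tab}
\end{table}

For general Hamiltonian systems, the generic instability of elliptic
equilibria which are not protected by the energy is a conjecture going back to
Arnold~\cite{Ar}. Approximation by unstable systems was obtained by
Douady~\cite{Do} in the smooth class, and under further hypotheses
in~\cite{FPSS} in the analytic class; see~\cite{GLRT} for related phenomena in
reversible maps. We borrow from these works the idea of perturbing a normal
form of high order. Approximation alone does not give a residual set. The
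additional point here is that the distance travelled does not shrink with the
size of the perturbation. The stable maximum also combines two known ideas: the
use of a reversing symmetry to close up orbits~\cite{De,He}, and the monotone
function which McGehee introduced for homogeneous potentials~\cite{McG}.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the
equations of motion and their linearization. Section~\ref{sec:stable} contains
the stable maximum and the counterexample to Vinner's conjecture. In
Section~\ref{sec:generic} we prove generic instability. We close with a summary
and with the questions which remain open.

\section{Preliminaries}\label{sec:prelim}

All objects are of class $C^\infty$. We refer to~\cite{CLMM,CoMa} for the
facts recalled in the first subsection.

\subsection{Nonholonomic mechanical systems}
Let $\tau\colon E\to M$ be a Lie algebroid with anchor $\rho\colon E\to TM$.
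It is \emph{transitive} if $\rho$ is onto. A curve $a(t)$ in $E$ is
\emph{admissible} if its base curve $x(t)$ satisfies $\dot x=\rho(a)$. A
\emph{mechanical Lagrangian} $\frac12\Gc(a,a)-V(\tau(a))$ is given by a bundle
metric $\Gc$ on $E$ and a potential $V$ on $M$. We write $|a|^2=\Gc(a,a)$, and
define the section $\grad V$ by $\Gc(\grad V,b)=\rho(b)V$.

Let $\nabla$ be the Levi-Civita connection of $\Gc$. The \emph{reaction} along
an admissible curve is $\Rc=\nabla_aa+\grad V$. In a local trivialization of
$E$ it reads
\begin{equation}\label{reaction}
\Rc=\dot a+\Gamma_x(a,a)+\grad V(x),
\end{equation}
with $\Gamma_x$ bilinear. Along any admissible curve, the energy
$H=\frac12|a|^2+V$ satisfies
\begin{equation}\label{power}
\dot H=\Gc(\Rc,a).
\end{equation}

Let $D\subset E$ be a subbundle of rank $r$, with orthogonal projector $P$. A
\emph{motion} of the constrained system is an admissible curve which satisfies
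the Lagrange-d'Alembert equations
\begin{equation}\label{LdA}
a\in D,\qquad P\Rc=0.
\end{equation}
The motions are the integral curves of a vector field $X$ on $D$, and they
conserve $H$. If $\{e_i\}$ is an orthonormal local basis of $D$ and
$a=y^ie_i$, then
\begin{equation}\label{local}
\dot x=y^i\rho(e_i),\qquad
\dot y^i=-F_i-\Gamma^i_{jk}y^jy^k,\qquad\text{where } F_i=\rho(e_i)V .
\end{equation}
In particular, $X$ is \emph{reversible}: the map $a\mapsto-a$ takes $X$ to
$-X$.

\subsection{Equilibria and linearization}
A point $m\in M$ is an \emph{equilibrium} if the section $P\grad V$ vanishes
at $m$. It is \emph{stable} if the zero vector $0_m$ is a Lyapunov stable rest
point of $X$, and \emph{unstable} otherwise. We denote the set of equilibria
by $\Zc$.

At $m\in\Zc$, the derivative of $P\grad V$ along $\rho(b)$, for $b\in D_m$,
defines an endomorphism $K_m$ of $D_m$. In an orthonormal basis its matrix is
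$K^i_j=\rho(e_j)F_i$, which need not be symmetric. The linearization
of~\eqref{local} gives $\ddot y=-K_my$. Hence $m$ is unstable if $K_m$ has an
eigenvalue outside $[0,\infty)$. If $K_m$ is invertible, then $\rho$ is
injective on $D_m$, and near $m$ the set $\Zc$ is a submanifold of codimension
$r$, with
\begin{equation}\label{split}
T_mM=T_m\Zc\oplus\rho(D_m).
\end{equation}

\begin{definition}
An equilibrium $m$ is \emph{elliptic} if $K_m$ has $r$ distinct positive
eigenvalues $\omega_1^2,\dots,\omega_r^2$. The \emph{frequencies} $\omega_i>0$
are then smooth functions on $\Zc$ near $m$.
\end{definition}

\begin{example}[Variable transmissions]\label{ex:trans}
Consider a flat configuration space with Cartesian coordinates $(x,q)$. Let $D$
be spanned by $e_1=\partial_x$ and by a unit vector $e_2=e_2(x)$ which is
orthogonal to $e_1$ and depends only on $x$. If the velocity is $ae_1+be_2$,
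the acceleration is $\dot ae_1+\dot be_2+ab\,\partial_xe_2$. The last term is
orthogonal to $D$, so that~\eqref{LdA} reduces to
\begin{equation}\label{trans}
\dot a=-e_1V,\qquad \dot b=-e_2V.
\end{equation}
Both systems of the next section are of this type. \fin
\end{example}

\section{Stable equilibria which are not minima}\label{sec:stable}

\subsection{A stable maximum}
Consider $S^1\times\R^3$, with coordinates $(u,x,y,z)$ and the standard flat
metric, and impose the constraints
\begin{equation}\label{constraints}
\dot y=x\,\dot u,\qquad \dot z=x^3\,\dot u.
\end{equation}
The constraint distribution is spanned by $\partial_x$ and
$\partial_u+x\partial_y+x^3\partial_z$. Successive brackets with $\partial_x$
give $\partial_y+3x^2\partial_z$, $6x\partial_z$ and $6\partial_z$, so it is
bracket generating at every point. If $V$ does not depend on $u$, the system
reduces to a nonholonomic system on the Atiyah algebroid
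$E=T(S^1\times\R^3)/S^1$ over $M=\R^3$, see~\cite{CLMM}. We set
\[
\phi=y^2+\tfrac14x^4,\qquad \chi=2z-x^2y,\qquad U_0=\phi^2+\phi\chi+\chi^2.
\]
The polynomial $U_0$ is positive outside the origin of $\R^3$.

\begin{theorem}[A stable maximum]\label{thm:max}
For the potential $V=-U_0$, the origin is a strict global maximum of $V$ and a
stable equilibrium of the reduced system. It remains a stable strict local
maximum if one adds to $V$ any analytic function whose Taylor series contains
only monomials $x^{2i}y^jz^l$ with $i+j+2l\geq5$.
\end{theorem}

We treat both statements at once. Put $\xi=x^2/2$. Then $U=-V$ is an analytic
function of $(\xi,y,z)$ near the origin, and
\[
\phi=\xi^2+y^2,\qquad\chi=2z-2\xi y .
\]
In Example~\ref{ex:trans} we take
$e_2=(\partial_u+x\partial_y+x^3\partial_z)/\kappa$, where
$\kappa=(1+2\xi+8\xi^3)^{1/2}$. By~\eqref{trans}, the point
$\mathbf q=(\xi,y,z,a,b)$ evolves according to
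\begin{equation}\label{fold}
\dot{\mathbf q}=x\,Y(\mathbf q),
\end{equation}
where $Y$ is the analytic vector field defined near the origin of $\R^5$ by
\begin{equation}\label{Y}
\xi'=a,\qquad y'=\frac b\kappa,\qquad z'=\frac{2\xi b}\kappa,\qquad
a'=U_\xi,\qquad b'=\frac{U_y+2\xi U_z}{\kappa}.
\end{equation}
This vector field conserves $H=\frac12(a^2+b^2)-U$.

Equation~\eqref{fold} explains the mechanism. A motion runs along a single
orbit of $Y$ inside the half-space $\xi\geq0$, and it turns back along this
orbit whenever $x$ changes sign. We will see that an orbit of $Y$ cannot grow
much without winding around the $z$-axis, and thus leaving the half-space.

Consider the dilations
\[
\delta_\lambda(\xi,y,z,a,b)=(\lambda\xi,\lambda y,\lambda^2z,\lambda^2a,
\lambda^2b),\qquad\lambda>0,
\]
and the complex variables
\[
\zeta=\xi+\ii y,\qquad v=a+\ii b,\qquad w=\phi+\ii\chi .
\]
The function $\nn=(|w|^2+|v|^2)^{1/4}$ is smooth and positive outside the
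origin, and $\nn\circ\delta_\lambda=\lambda\nn$. Let $Y_0$ and $H_0$ be
obtained from $Y$ and $H$ on replacing $\kappa$ by $1$ and $U$ by $U_0$. The
vector field $Y_0/\nn$ on $\R^5\setminus\{0\}$ is invariant under the
dilations, and hence complete. As $\lambda\to0$,
\begin{equation}\label{blowup}
\delta_\lambda^*(Y/\nn)\longrightarrow Y_0/\nn,\qquad
\lambda^{-4}H\circ\delta_\lambda\longrightarrow H_0,
\end{equation}
with all derivatives, on compact subsets of $\R^5\setminus\{0\}$.

\begin{lemma}\label{lem:wind}
No complete orbit of $Y_0/\nn$ is contained in $\{H_0=0,\ \xi\geq0\}$.
\end{lemma}

\begin{proof}
On $H_0=0$ we have $|v|^2=2U_0$, so that neither $v$ nor $w$ vanishes. We
regard $U_0$ as a function of $(\phi,\chi)$, and put $p=\bar\zeta v$. The
equations of $Y_0$ give
\[
\zeta'=v,\qquad w'=2p,\qquad v'=2\zeta\,(\partial_\phi+\ii\partial_\chi)U_0 .
\]
Since $|\zeta|^2=\phi$, it follows that
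\begin{equation}\label{pprime}
p'=2(\partial_\phi+\ii\partial_\chi)(\phi U_0),\qquad |p|^2=2\phi U_0 .
\end{equation}
As $\phi U_0$ is a cubic form, Euler's identity yields
$(\re\bar wp)'=2|p|^2+6\phi U_0=5|p|^2$. Therefore the function
$\Lambda=|w|^{-5/2}\re\bar wp$ satisfies
\begin{equation}\label{monotone}
\Lambda'=5|w|^{-9/2}\bigl(|w|^2|p|^2-(\re\bar wp)^2\bigr)
=5|w|^{-9/2}(\im\bar wp)^2\geq0 .
\end{equation}

Both $\Lambda$ and $Y_0/\nn$ descend to the quotient of
$\{H_0=0\}\setminus\{0\}$ by the dilations, which is compact. Suppose that
some orbit remains in $\xi\geq0$. Its $\omega$-limit set in the quotient is
nonempty and invariant, it lies in $\xi\geq0$, and $\Lambda$ is constant on it.
Hence there is a complete orbit in $\{H_0=0,\ \xi\geq0\}$ along which
$\im\bar wp=0$.

Along this orbit $\alpha=\arg w$ is constant, because $w'=2p$, and
$|\alpha|\leq\pi/2$, because $\re w=|\zeta|^2$. If $|\alpha|=\pi/2$, then
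$\zeta$ vanishes identically, and so does $v=\zeta'$, which is impossible.
Thus $\zeta$ and $p$ never vanish, and $p=\pm|p|e^{\ii\alpha}$ with a fixed
sign. If $\alpha=0$, then $\chi$ and $\im p$ vanish identically,
whereas~\eqref{pprime} gives $\im p'=2\phi^2>0$. Consequently
$\sin\alpha\neq0$. Now
\[
\frac{(\arg\zeta)'}{\nn}=\frac{\im p}{\nn\,|\zeta|^2}
=\pm\sin\alpha\,\frac{|v|}{\nn\,|\zeta|}.
\]
The last quotient is a function of $w$ which is homogeneous of degree zero, so
the right-hand side is a nonzero constant. Hence $\zeta$ turns uniformly
around the origin and $\xi=\re\zeta$ takes negative values, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The function $U_0$ is positive outside the origin and homogeneous of degree
four under the dilations, while the added terms have degree at least five.
Thus the origin is a strict local maximum of $V$.

Suppose that it is unstable. Then, for some $\eps_0>0$ which we may take as
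small as we wish, there are motions which start at $\nn=\eta_j$, with
$0<\eta_j\to0$, and reach $\nn=\eps_0$. We stop them when they first do so.
By~\eqref{fold}, each of them has the form $\mathbf q(t)=c_j(\int_0^tx\,dt)$,
where $c_j$ is an integral curve of $Y$. Since $\xi=x^2/2$, we obtain an arc of
an orbit of $Y/\nn$ which joins $\nn=\eta_j$ to $\nn=\eps_0$ and lies in
$\{\xi\geq0,\ 0<\nn\leq\eps_0\}$. On this arc $H=O(\eta_j^4)$.

Choose the origin of time on the arc at a point where
$\nn=\lambda_j=\sqrt{\eta_j}$. By~\eqref{blowup}, the derivative of $\log\nn$
along $Y/\nn$ is bounded on $0<\nn\leq\eps_0$. Hence the time intervals of the
arcs exhaust $\R$ as $j\to\infty$. Apply $\delta_{\lambda_j}^{-1}$ to the
$j$-th arc. The rescaled points at time zero lie in the compact set $\nn=1$.
By~\eqref{blowup} and continuous dependence, a subsequence of the rescaled
arcs converges on compact time intervals to a complete orbit of $Y_0/\nn$.
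This orbit lies in $\xi\geq0$, and also in $H_0=0$, because
$\eta_j^4/\lambda_j^4\to0$. This contradicts Lemma~\ref{lem:wind}.
\end{proof}

\begin{remark}[The unreduced system]
On $S^1\times\R^3$ the maxima of $V$ form a circle. The theorem says that a
motion which starts slowly near this circle remains slow and near it forever.
The angle $u$ of the wheel is not controlled, as is usual for a cyclic
coordinate. Without the constraints~\eqref{constraints}, the motions with
$\dot u=0$ form a mechanical system on $\R^3$, and Hagedorn's theorem gives
instability in the same reduced sense. \fin
\end{remark}

\subsection{The nonholonomic particle}
We now turn to $E=T\R^3$, where stability refers to all the variables. The
\emph{nonholonomic particle}~\cite{BaSn} is given by the Euclidean metric and
the constraint $\dot z=x\dot y$. At the origin, the constraint subspace is the
plane $z=0$. Vinner's conjecture~\cite{Vi} predicts that a critical point of
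$V$ at the origin is unstable if the restriction of $V$ to this plane has no
minimum there.

\begin{theorem}\label{thm:particle}
Let $V=W_1^3+W_2^3$, where
\[
W_1=x^2+6(z-xy),\qquad W_2=2y^2-z .
\]
The origin is a critical point of $V$. For $s\neq0$, the potential is negative
on the line $(s,s,0)$ and on the curve $(s,s,s^2/2)$, which satisfies the
constraint. Nevertheless, the origin is a stable equilibrium of the
nonholonomic particle.
\end{theorem}

\begin{proof}
Clearly $dV(0)=0$, and the values of $V$ on the two curves are $-117s^6$ and
$-\frac{37}{8}s^6$. We use Example~\ref{ex:trans} with
$e_2=(\partial_y+x\partial_z)/\sqrt{1+x^2}$. Since $e_2W_1=0$ and $e_1W_2=0$,
equations~\eqref{trans} show that
\[
H_1=\tfrac12a^2+W_1^3,\qquad H_2=\tfrac12b^2+W_2^3
\]
are both conserved. Suppose that $|H_1|,|H_2|\leq\eta^3$. Then
$W_1,W_2\leq\eta$ for all time. On the other hand,
\[
W_1+6W_2=(x-3y)^2+3y^2 .
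\]
It follows that $|W_1|,|W_2|\leq6\eta$ and $x^2+y^2=O(\eta)$. Finally,
$z=2y^2-W_2=O(\eta)$ and $a^2+b^2=O(\eta^3)$, uniformly in time.
\end{proof}

\begin{remark}[Kozlov's criterion]
For the polynomials of Theorems~\ref{thm:max} and~\ref{thm:particle}, the
first nonzero Taylor form of $V$ is $-4z^2$ and $215z^3$, respectively. Both
vanish on the constraint subspace at the origin, so there is no conflict
with~\cite{Ko}. \fin
\end{remark}

\section{Generic instability}\label{sec:generic}

In this section the Lagrangian is fixed and arbitrary, and the constraints
vary.

\begin{assumption}\label{ass}
The Lie algebroid $E$ is transitive, $r\geq2$, and
\[
\dim M\geq r+d+1,\qquad\text{where } d=\min(r,3).
\]
\end{assumption}

For $E=TM$ this means that there are at least four constraints, or at least
three if $r=2$. We denote by $\Dc$ the space of subbundles of $E$ of rank $r$,
with the topology of $C^\infty$ convergence on compact sets. It is a Baire
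space.

\begin{definition}\label{def:nondeg}
An elliptic equilibrium $m$ is \emph{nondegenerate} if its frequencies can be
numbered in such a way that
\begin{enumerate}
\item no two of the eigenvectors of $K_m$ for $\omega_1^2,\dots,\omega_d^2$ are
orthogonal,
\item the map
$\Theta=(V,\omega_2/\omega_1,\dots,\omega_d/\omega_1)\colon\Zc\to\R^d$ is a
submersion at $m$.
\end{enumerate}
\end{definition}

Note that the second condition implies $dV(m)\neq0$.

\begin{theorem}[Generic instability]\label{thm:generic}
Under Assumption~\ref{ass}, for every mechanical Lagrangian on $E$ there is a
residual set of subbundles $D\in\Dc$ with the following properties:
\begin{enumerate}
\item every nondegenerate elliptic equilibrium is unstable,
\item the unstable equilibria contain an open and dense subset of
$\{m\in\Zc\mid dV(m)\neq0\}$.
\end{enumerate}
\end{theorem}

The proof exploits the form of equations~\eqref{LdA}. An admissible curve is a
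motion for \emph{any} subbundle which contains the curve and is orthogonal to
its reaction. We will construct a thin spiral which winds along $\Zc$ and
almost satisfies~\eqref{LdA}, and then tilt $D$ slightly so that it satisfies
them exactly.

For open sets $B\subset E$ and $O\subset M$, let $\Uc(B,O)$ be the set of those
$D\in\Dc$ having a motion which starts in $B$ and whose base curve later enters
$O$. By continuous dependence, $\Uc(B,O)$ is open. The main step is the
following result, in which $O$ does not depend on $B$.

\begin{proposition}\label{prop:drift}
Let $m$ be a nondegenerate elliptic equilibrium for $D$. There is a point
$m_1\neq m$ such that $D$ lies in the closure of $\Uc(B,O)$, for every open
neighborhood $B$ of $0_m$ and every open neighborhood $O$ of $m_1$.
\end{proposition}

After an auxiliary lemma, we prove it in
Subsections~\ref{sub:path}--\ref{sub:tilt}.

\subsection{Changing the linearization}

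\begin{lemma}\label{lem:K}
Let $m$ be an equilibrium for $D$ with $dV(m)\neq0$.
\begin{enumerate}
\item There are subbundles arbitrarily close to $D$ for which $m$ is an
equilibrium and $K_m$ is invertible.
\item Let $C$ be a small field of endomorphisms of $D$, supported in a fixed,
sufficiently small compact neighborhood of $m$. There is a subbundle $D^C$
which has the same set of equilibria $\Zc$, which coincides with $D$ over
$\Zc$, and for which $K$ is replaced by $(\mathrm{id}+C)K$. Moreover,
$D^C\to D$ as $C\to0$ in $C^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_0=\grad V/|\grad V|^2$, so that $\rho(e_0)V=1$ and $e_0(m)$ is
orthogonal to $D_m$. Let $\{e_i\}$ be an orthonormal basis of $D$ near $m$.
For functions $f_i$ supported near $m$, the sections $e_i+f_ie_0$ span a
subbundle, whose equilibria are the common zeros of the functions $F_i+f_i$.
At a point where $F$ and $f$ both vanish, the new matrix of $K$ is
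$\rho(e_j)(F_i+f_i)$. The choice $f=CF$ proves (2).

To prove (1), note that $\rho$ has rank $\dim M-1\geq r$ on the hyperplane
$e_0(m)^\perp$. After a small perturbation of $D$ which moves $D_m$ inside this
hyperplane, $\rho$ is injective on $D_m$. We can then choose $f$ with $f(m)=0$
and $\rho(e_j)f_i=\delta_{ij}$ at $m$. The functions $cf_i$ change $K_m$ into
$K_m+c\,\mathrm{id}$, which is invertible for small $c\neq0$.
\end{proof}

Thus, near a noncritical equilibrium where $K$ is invertible, any small change
of $K$ along $\Zc$ is realized by a small change of $D$.

\subsection{A resonant path of equilibria}\label{sub:path}
Let $m$ be as in Proposition~\ref{prop:drift}. We work in a neighborhood $M_0$
of $m$ where $dV\neq0$ and where all equilibria satisfy
Definition~\ref{def:nondeg} with the same numbering. Since $\dim\Zc\geq d+1$,
we can complete $\Theta$ to coordinates $(\Theta,S,S')$ on $\Zc$ near $m$,
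where $S$ is a single function, the list $S'$ may be empty, and both vanish at
$m$. After rescaling $S$, the points $(\Theta(m),s,0)$ with $s\in J=[-1,2]$
lie in the chart. We set $m_1=(\Theta(m),1,0)$ and $h=V(m)$.

Fix $B$, $O$ and an integer $N\geq1$, and put
\[
L=2N+2 .
\]
It suffices to find elements of $\Uc(B,O)$ which are arbitrarily $C^N$-close to
$D$. From now on the index $k$ ranges over $1,\dots,d$ and the index $l$ over
$d+1,\dots,r$. We write $\omega'=(\omega_1,\dots,\omega_d)$, and
$|\nu|=\sum|\nu_k|$ for $\nu\in\Z^d$.

By the prime number theorem, the directions of the vectors $n=(n_1,\dots,n_d)$
with distinct prime entries are dense in the positive orthant. We choose such
an $n$ with
\begin{equation}\label{nonres}
\langle\nu,n\rangle\neq0\qquad\text{for }0<|\nu|\leq2L,
\end{equation}
and with direction so close to that of $\omega'(m)$ that the path
\[
\gamma(s)=(h,n_2/n_1,\dots,n_d/n_1,s,0)\in\Zc,\qquad s\in J,
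\]
is defined and satisfies $0_{\gamma(0)}\in B$ and $\gamma(1)\in O$. Along
$\gamma$, the potential equals $h$ and $\omega'$ is proportional to $n$.

If $r>3$, the remaining frequencies vary along $\gamma$ and may pass through
resonances. For $|\nu|\leq L$ let
\[
\Delta_{l,\nu}=\langle\nu,\omega'\rangle-\omega_l,\qquad
\mathcal W_{l,\nu}=\gamma(J)\cap\{\Delta_{l,\nu}=0\}.
\]
We may assume that these compact sets are pairwise disjoint. For a fixed $l$
this follows from~\eqref{nonres}. To separate different values of $l$, we use
Lemma~\ref{lem:K} to replace each $\omega_l$ by $\omega_l+c_l$ near
$\gamma(J)$, without changing $\omega'$ or the eigenvectors. Two of the new
sets, with $l\neq\tilde l$, meet only if $(c_l,c_{\tilde l})$ lies on one of the
finitely many smooth curves
$(\Delta_{l,\nu},\Delta_{\tilde l,\tilde\nu})\circ\gamma$. These curves have
measure zero in the plane, so arbitrarily small constants $c_l$ will do. We
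keep the name $D$ for the perturbed subbundle.

Choose neighborhoods $\mathcal N_{l,\nu}$ of the sets $\mathcal W_{l,\nu}$ in
$\Zc$ with pairwise disjoint compact closures, taking
$\mathcal N_{l,\nu}=\emptyset$ if $\mathcal W_{l,\nu}=\emptyset$. If
$\mathcal W_{l,\nu}\neq\emptyset$, then $\nu\neq0$, and we select an index
$k(l,\nu)$ at which $\nu$ has a nonzero entry. By disjointness, there are smooth
functions $A_k\colon J\to[0,1]$ such that
\begin{enumerate}
\item[(A1)] for each $s$, at least two of the numbers $A_k(s)$ are equal to $1$,
\item[(A2)] $A_{k(l,\nu)}=0$ on a neighborhood of
$\gamma^{-1}(\overline{\mathcal N_{l,\nu}})$.
\end{enumerate}
If $r\leq3$ we simply take $A_k=1$. These functions will be the amplitudes of
the first $d$ modes of oscillation. Condition (A2) switches off one of these
modes whenever they could excite a further one.

\subsection{Normal form and approximately periodic motions}
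Let $\{e_i\}$ now be a local basis of $D$ which consists of eigenvectors of $K$
over $\Zc$. By~\eqref{split}, there are coordinates $(z,\xi)$ on $M$ near
$\gamma(J)$, with $z\in\Zc$ and $\xi\in\R^r$, such that $\Zc=\{\xi=0\}$ and
$\rho(e_i)=\partial/\partial\xi_i$ along $\Zc$. We shrink $M_0$ to their domain.
Write $a=y^ie_i$ and
\[
\zeta_i=\xi_i-\ii\,y^i/\omega_i(z).
\]
Then $(z,\zeta)$ are coordinates on $D$, the map $a\mapsto-a$ is
$\zeta\mapsto\bar\zeta$, and the equations of motion read
\[
\dot z=O(|\zeta|^2),\qquad\dot\zeta_i=\ii\,\omega_i(z)\zeta_i+O(|\zeta|^2).
\]
We split $\zeta=(\zeta',\zeta'')$, where $\zeta'=(\zeta_1,\dots,\zeta_d)$, and
put $I=(|\zeta_1|^2,\dots,|\zeta_d|^2)$. The next lemma is a variant of the
reversible Birkhoff normal form, cf.~\cite{Se}.

\begin{lemma}\label{lem:nf}
Near $\gamma(J)\times\{0\}$ there is a change of coordinates, equal to the
identity up to $O(|\zeta|^2)$, after which the vector field $X$ is given at the
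points of $\{\zeta''=0\}$ by
\[
\dot z=0,\qquad\dot\zeta_k=\ii\,\Omega_k(z,I)\zeta_k,\qquad
\dot\zeta_l=\sum_{2\leq|\alpha|+|\beta|\leq L}
c^l_{\alpha\beta}(z)\,\zeta'^\alpha\bar\zeta'^\beta,
\]
up to smooth terms of order $L+1$ in $\zeta'$. Here the $\Omega_k$ are real,
$\Omega_k(z,0)=\omega_k(z)$, and $c^l_{\alpha\beta}$ vanishes outside
$\mathcal N_{l,\alpha-\beta}$.
\end{lemma}

\begin{proof}
We restrict $z$ to a neighborhood of $\gamma(J)$ on which
$\langle\nu,\omega'\rangle\neq0$ for $0<|\nu|\leq L+1$, and on which the zeros
of each $\Delta_{l,\nu}$ lie in a compact subset of $\mathcal N_{l,\nu}$. We
normalize the Taylor terms of $X$ on $\{\zeta''=0\}$ by induction on their
degree $j=2,\dots,L$. By reversibility, the coefficient of each monomial
$\zeta'^\alpha\bar\zeta'^\beta$ in $\dot z$ or in $\dot\zeta$ is purely
imaginary.

Add to one of the coordinates a term $f(z)\zeta'^\alpha\bar\zeta'^\beta$ of
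degree $j$, together with its conjugate in the case of the real coordinates
$z$. Since $\dot z=O(|\zeta|^2)$, the only effect in degrees at most $j$ is to
add $\ii\Delta f$ to the corresponding coefficient. With $\nu=\alpha-\beta$,
the divisor $\Delta$ is
\[
\langle\nu,\omega'\rangle\ \text{ for } z,\qquad
\langle\nu,\omega'\rangle-\omega_k\ \text{ for }\zeta_k,\qquad
\Delta_{l,\nu}\ \text{ for }\zeta_l .
\]
Where $\Delta\neq0$, the coefficient is removed by a real $f$. In the equation
for $\zeta_l$ we multiply $f$ by a real cutoff function, which vanishes near
the zeros of $\Delta_{l,\nu}$ and equals $1$ outside $\mathcal N_{l,\nu}$. As
all the functions $f$ are real, the change commutes with
$\zeta\mapsto\bar\zeta$. Reversibility is thus preserved, and the induction
continues.

In the end, $\dot z$ retains only monomials in $I$. Their coefficients are both
real and purely imaginary, so they vanish. The equation for $\zeta_k$ retains
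only $\zeta_k$ times a polynomial in $I$ with purely imaginary coefficients.
\end{proof}

Fix phases $\varphi_k$ such that
\begin{equation}\label{phases}
n_j\varphi_k-n_k\varphi_j\notin\pi\Z\qquad\text{for }1\leq j<k\leq d .
\end{equation}
For $\theta\in S^1=\R/2\pi\Z$ we put
\[
\theta_k=n_k\theta+\varphi_k,\qquad
u(s,\theta)=\sum_kA_k(s)\,\omega_k\sin\theta_k\;e_k\in D_{\gamma(s)} .
\]
By~\eqref{phases}, no two of the functions $\sin\theta_k$ vanish at the same
point. Hence $u$ never vanishes, by (A1).

In the rest of the proof, $O(\eps^j)$ denotes $\eps^j$ times a smooth function
of $(s,\theta,\eps)\in J\times S^1\times[0,\eps_0]$. In particular, such
estimates may be differentiated with respect to $s$ and $\theta$.

\begin{lemma}\label{lem:loops}
For small $\eps_0$ there are a smooth map $\Xi(s,\theta,\eps)$ with values in
$D$ and a smooth function $\varpi(s,\eps)>0$ such that
\begin{equation}\label{approx}
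X(\Xi)=\varpi\,\partial_\theta\Xi+O(\eps^{L+1}),\qquad
H(\Xi)=h+O(\eps^{L+1}).
\end{equation}
In the original coordinates $(z,\xi,y)$, the map $\Xi$ satisfies
\begin{equation}\label{leading}
z=\gamma(s)+O(\eps),\quad\xi_k=\eps A_k\cos\theta_k+O(\eps^2),\quad
\xi_l=O(\eps^2),\quad y=-\eps u+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates of Lemma~\ref{lem:nf}, let $\Xi$ be the point with
\[
\zeta_k=\eps A_k(s)e^{\ii\theta_k},\qquad\zeta''=0,\qquad z=z(s,\eps),
\]
where $z(s,\eps)$ is determined by the equations
\[
\frac1{2\pi}\int_{S^1}H(\Xi)\,d\theta=h,\qquad
\frac{\Omega_k}{\Omega_1}(z,I)=\frac{n_k}{n_1}\quad(k\geq2),\qquad
S(z)=s,\qquad S'(z)=0 .
\]
At $\eps=0$ their left-hand sides are the coordinates $(\Theta,S,S')$ of $z$.
The implicit function theorem gives a smooth solution
$z(s,\eps)=\gamma(s)+O(\eps)$, and~\eqref{leading} follows.

Suppose that $c^l_{\alpha\beta}(z(s,\eps))\neq0$, and let $\nu=\alpha-\beta$ and
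$k=k(l,\nu)$. For small $\eps$, condition (A2) gives $A_k(s)=0$. Since
$\nu_k\neq0$, the monomial $\zeta'^\alpha\bar\zeta'^\beta$ contains $\zeta_k$ or
$\bar\zeta_k$, and so it vanishes at $\Xi$. Thus the sums in
Lemma~\ref{lem:nf} vanish at $\Xi$, and the first equation in~\eqref{approx}
holds with $\varpi=\Omega_1/n_1$. As $XH=0$, we get
$\partial_\theta H(\Xi)=O(\eps^{L+1})$. The mean value of $H(\Xi)$ is $h$, which
gives the second equation.
\end{proof}

The loops $\theta\mapsto\Xi$ project approximately onto Lissajous figures,
which may have double points. The next lemma shows that the two branches
through a double point have different kinetic energies, and hence lie on
different levels of $V$. This is where the first condition in
Definition~\ref{def:nondeg} is used.

\begin{lemma}\label{lem:embed}
The map $\Psi_0\colon J\times S^1\to\R^{d+2}$ given by
\[
\Psi_0(s,\theta)=\bigl(s,\,A_1\cos\theta_1,\dots,A_d\cos\theta_d,\,
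-\tfrac12|u|^2\bigr)
\]
is an embedding.
\end{lemma}

\begin{proof}
It is an immersion, by (A1) and because no two sines vanish together. Suppose
that $\Psi_0(s,\theta)=\Psi_0(s,\tilde\theta)$. For each $k$ with $A_k(s)\neq0$
there is a sign $\sigma_k$ such that $\tilde\theta_k=\sigma_k\theta_k$ modulo
$2\pi$. If two of these signs are positive, then $\tilde\theta=\theta$, since
the $n_k$ are pairwise coprime. If $\sigma_j=\sigma_k=-1$ with $j\neq k$, then
\[
n_j(\theta+\tilde\theta)=-2\varphi_j,\qquad
n_k(\theta+\tilde\theta)=-2\varphi_k\pmod{2\pi},
\]
which contradicts~\eqref{phases}.

It remains to consider the case in which exactly two amplitudes $A_j,A_k$ are
nonzero, hence equal to $1$, and $\sigma_j=-\sigma_k$. The equality of the last
components then gives
\[
\Gc(e_j,e_k)\sin\theta_j\sin\theta_k=0 .
\]
As $\Gc(e_j,e_k)\neq0$, one of the sines vanishes. The corresponding sign can
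then be reversed, and we are in one of the previous cases.
\end{proof}

\subsection{Tilting the constraints}\label{sub:tilt}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
We first turn the family of loops into admissible spirals of energy exactly
$h$. Let $x=\tau\circ\Xi$, and fix a trivialization of $E$ over $M_0$. Since $E$
is transitive, $\rho$ has a linear right inverse $\iota\colon TM\to E$. On the
cylinder $J\times S^1$ we define
\[
T_0=\varpi\,\partial_\theta+\eps^{L+1}\partial_s,\qquad
a_0=\Xi+\iota\bigl(T_0x-\rho(\Xi)\bigr).
\]
Then $\rho(a_0)=T_0x$. The projection of $X(\Xi)$ to $M$ is $\rho(\Xi)$,
so~\eqref{approx} gives $a_0=\Xi+O(\eps^{L+1})$. Moreover,
\[
2\bigl(h-V(x)\bigr)=|\Xi|^2+O(\eps^{L+1}),\qquad
|\Xi|^2=\eps^2\bigl(|u|^2+O(\eps)\bigr).
\]
Hence $\mu=\sqrt{2(h-V(x))}/|a_0|$ satisfies $\mu=1+O(\eps^{L-1})$. Setting
$T=\mu T_0$ and $a=\mu a_0$, we obtain
\begin{equation}\label{spiral}
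\rho(a)=Tx,\qquad H(a)=h,\qquad a=\Xi+O(\eps^L).
\end{equation}

Thus $a$ maps the integral curves of $T$ to admissible curves.
By~\eqref{reaction}, their reaction is $\Rc=Ta+\Gamma_x(a,a)+\grad V(x)$, where
$T$ acts on the fiber components of $a$. These components are $O(\eps)$, so
that $Ta$ agrees with the fiber part of $\varpi\partial_\theta\Xi$ up to
$O(\eps^L)$. By~\eqref{approx}, $\Rc$ differs by $O(\eps^L)$ from the reaction
of the true motion through $\Xi$, which is orthogonal to $D$. Therefore
\begin{equation}\label{estimates}
P\Rc=O(\eps^L),\qquad\Rc=\grad V+O(\eps)\neq0,\qquad\Gc(\Rc,a)=0,
\end{equation}
where the last identity follows from~\eqref{power} and~\eqref{spiral}.

Next, we define the new constraint subspaces along the cylinder. The unit
vectors $\hat a=a/|a|$ and $\hat\Rc=\Rc/|\Rc|$ are smooth up to $\eps=0$ and
mutually orthogonal. The subspace
\[
\widetilde D(s,\theta)=\R\,\hat a\oplus
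\bigl\{\,b-\Gc(b,\hat\Rc)\hat\Rc\ \big|\ b\in D_x,\ \Gc(b,\hat a)=0\,\bigr\}
\subset E_x
\]
contains $a$ and is orthogonal to $\Rc$. By~\eqref{spiral}
and~\eqref{estimates}, we have $\hat a-P\hat a=O(\eps^{L-1})$ and
$P\hat\Rc=O(\eps^L)$. Hence, for small $\eps$, this subspace has dimension $r$
and is the graph of a linear map
\[
\psi(s,\theta)\colon D_x\to D_x^\perp,\qquad\psi=O(\eps^{L-1}).
\]

We now extend $\psi$ to $M$. For $\eps>0$ consider the map
\[
\Phi_\eps=\Bigl(S(z),\ \frac{\xi_1}{\eps},\dots,\frac{\xi_d}{\eps},\
\frac{V-h}{\eps^2}\Bigr)\colon M_0\to\R^{d+2}.
\]
Since $V(x)-h=-\frac12|a|^2$, equations~\eqref{leading} give
$\Phi_\eps\circ x=\Psi_0+O(\eps)$. By Lemma~\ref{lem:embed}, these maps form a
smooth family of embeddings for $\eps\in[0,\eps_0]$, if $\eps_0$ is small.
Using a smooth family of tubular neighborhoods, we extend the matrix entries of
$\psi$ from the image of $[0,1]\times S^1$ to functions on $\R^{d+2}$ whose
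$C^N$ norms are at most $C\eps^{L-1}$. We compose them with $\Phi_\eps$, and
multiply by a fixed cutoff function supported in $M_0$ and equal to $1$ near
$\gamma(J)$. On the support of the cutoff, the derivatives of $\Phi_\eps$ up to
order $N$ are bounded by $C\eps^{-2}$. The result is a section
$\widetilde\psi$ of $\operatorname{Hom}(D,D^\perp)$ over $M$ with
\[
\widetilde\psi\circ x=\psi\ \text{ on }[0,1]\times S^1,\qquad
\|\widetilde\psi\|_{C^N}\leq C'\eps^{L-1-2N}=C'\eps .
\]

Let $D_\eps$ be the graph of $\widetilde\psi$. Then $D_\eps\to D$ in $C^N$ as
$\eps\to0$. Since $Ts=\mu\eps^{L+1}>0$, an integral curve of $T$ goes from
$s=0$ to $s=1$ in finite time. Its image under $a$ is an admissible curve which
lies in $D_\eps$, and whose reaction is orthogonal to $D_\eps$.
By~\eqref{LdA}, it is a motion for $D_\eps$. It starts at distance $O(\eps)$
from $0_{\gamma(0)}\in B$, and its base curve ends at distance $O(\eps)$ from
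$\gamma(1)\in O$. Thus $D_\eps\in\Uc(B,O)$ for all small $\eps>0$.
\end{proof}

\subsection{The residual set}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $B$ and $O$ range over countable bases of open sets of $E$ and $M$. Call an
equilibrium \emph{good} if $dV\neq0$ and $K$ is invertible there, and if either
$K$ has an eigenvalue outside $[0,\infty)$ or the equilibrium is elliptic and
nondegenerate. The good equilibria form an open subset of $\Zc$. Let
$\mathcal V(O)$ be the set of those $D\in\Dc$ which have a good equilibrium in
$O$. It is open, by the implicit function theorem.

The boundary of an open set is closed and nowhere dense. Hence the subbundles
which lie on the boundary of none of the sets $\Uc(B,O)$ and $\mathcal V(O)$
form a residual set. Let $D$ be one of them. If $D$ lies in the closure of one
of these sets, then it lies in the set itself.

(1) Let $m$ be a nondegenerate elliptic equilibrium and let $m_1$ be given by
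Proposition~\ref{prop:drift}. Choose $O$ with $m_1\in O$ and
$m\notin\overline O$. Then $D\in\Uc(B,O)$ for every $B$ containing $0_m$. Thus
there are motions which start arbitrarily close to $0_m$ and reach $O$, and $m$
is unstable.

(2) Suppose that $O$ contains an equilibrium $m$ with $dV(m)\neq0$. By
Lemma~\ref{lem:K}, after an arbitrarily small perturbation of $D$ the operator
$K_m$ is invertible and has simple spectrum. If some eigenvalue is not a
positive real number, then $m$ is good. Otherwise $m$ is elliptic. In that case
the restriction of $dV(m)$ to $T_m\Zc$ is nonzero by~\eqref{split}, and
$\dim\Zc\geq d$. A further small change of the eigenvectors, and of the first
derivatives of the frequencies along $\Zc$, then makes $m$ nondegenerate. Hence
$D$ lies in the closure of $\mathcal V(O)$, and therefore in $\mathcal V(O)$.
This shows that the good equilibria are dense in $\{m\in\Zc\mid dV(m)\neq0\}$.
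Each of them is unstable, either by linearization or by (1).
\end{proof}

\begin{remark}[Abundance of elliptic equilibria]
The proof of Lemma~\ref{lem:K} shows that any point with $dV(m)\neq0$ is an
equilibrium, with any prescribed matrix $K_m$, for a suitable $D$. Ellipticity
persists under perturbation. Thus, if $V$ is not locally constant, there is a
nonempty open set of subbundles with open families of nondegenerate elliptic
equilibria, to which the first part of the theorem applies. This includes the
Euclidean metric with a uniform gravitational field. \fin
\end{remark}

\begin{remark}[The number of constraints]
The spiral keeps the potential and $d-1$ frequency ratios constant, which is
why we need $\dim\Zc\geq d+1$. Some restriction on the dimensions is to be
expected. In reversible systems with two frequencies, the invariant tori with
a fixed Diophantine frequency ratio can form hypersurfaces, and these may
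enforce stability, cf.~\cite{Mat}. We do not claim that Assumption~\ref{ass} is
optimal. \fin
\end{remark}

\section{Conclusions and outlook}

We have examined how far the classical theory of stability extends to
nonholonomic mechanical systems on Lie algebroids. The results are the
following:
\begin{itemize}
\item a strict maximum of a polynomial potential can be stable under bracket
generating constraints on an Atiyah algebroid;
\item on a tangent bundle, a critical point can be stable although the
potential decreases along an admissible arc and along the constraint subspace,
which disproves Vinner's conjecture;
\item for any mechanical Lagrangian and generic constraints satisfying
Assumption~\ref{ass}, the nondegenerate elliptic equilibria are unstable, and
the stable equilibria are nowhere dense among the noncritical ones.
\end{itemize}

Several questions remain open. Our stable maximum uses a direction in $D$ on
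which the anchor vanishes, and we do not know whether a strict maximum can be
stable when $E=TM$. Theorem~\ref{thm:generic} is proved in the smooth category,
by varying the constraints. It would be interesting to have an analytic
version, and a version in which the constraints are fixed and the Lagrangian
varies. Finally, the cases excluded by Assumption~\ref{ass} require new
arguments. With only one or two constraints, an escaping motion presumably has
to increase its amplitude as well as drift along the manifold of equilibria.

\end{document}
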